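\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ureg}{\overline{\dim}_{\mathrm{reg}}\,}
\newcommand{\lreg}{\underline{\dim}_{\mathrm{reg}}\,}
\newcommand{\uloc}{\overline{\dim}_{\mathrm{loc}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Regularity dimensions without strong separation]{On the regularity dimensions of self-affine measures without strong separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
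We compute the upper and lower regularity dimensions of self-affine measures on diagonal sponges in every ambient dimension, assuming only an open set condition for the principal projections. The upper regularity dimension is either infinite or given by an explicit formula. For Bedford--McMullen and Bara\'nski sponges we give a finite test deciding which case occurs. This removes the separation hypothesis from a theorem of Fraser and Howroyd and answers a question of Fraser and Kolossv\'ary. We also show that the upper regularity dimension of a doubling self-similar measure is attained as a local dimension under the weak separation condition, but not in general.
\end{abstract}

\maketitle

\section{Regularity dimensions and doubling}

The regularity dimensions, due to K\"aenm\"aki, Lehrb\"ack and Vuorinen \cite{KLV}, record how quickly and how slowly the mass of a ball can decay with its radius. For a compactly supported Borel probability measure $\mu$ on a Euclidean space they are
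\begin{align*}
\ureg\mu&=\inf\Big\{s\ge0:\ \frac{\mu(B(x,R))}{\mu(B(x,r))}\lesssim\Big(\frac Rr\Big)^s\text{ for }x\in\supp\mu,\ 0<r<R<1\Big\},\\
\lreg\mu&=\sup\Big\{s\ge0:\ \frac{\mu(B(x,R))}{\mu(B(x,r))}\gtrsim\Big(\frac Rr\Big)^s\text{ for }x\in\supp\mu,\ 0<r<R<1\Big\}.
\end{align*}
They are also called the Assouad and lower dimensions of $\mu$. Balls are open, and $\lesssim$, $\gtrsim$, $\asymp$ denote comparisons up to constants independent of location and scale.

Two facts from Fraser and Howroyd \cite[Proposition 3.1 and Theorem 2.1]{FH} will be used. First, $\ureg\mu$ is finite exactly when $\mu$ is \emph{doubling}, that is, when $\mu(B(x,2r))\lesssim\mu(B(x,r))$ for $x\in\supp\mu$ and $r>0$. Second,
\begin{equation}\label{chain}
\sup_{x\in\supp\mu}\uloc(x,\mu)\le T(\mu)\le\ureg\mu .
\end{equation}
Here $\uloc(x,\mu)=\limsup_{r\to0}\log\mu(B(x,r))/\log r$, and $T(\mu)$ is the asymptotic slope, as $q\to-\infty$, of the $L^q$-spectrum
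\[
\underline\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},
\]
where the supremum is over $2r$-separated subsets $\{x_i\}$ of $\supp\mu$.

Fraser and Howroyd \cite[Theorem 2.6]{FH} found $\ureg\mu$ for self-affine measures on Bedford--McMullen sponges with the very strong separation condition. Fraser and Kolossv\'ary \cite{FK} treated general diagonal sponges under a similar hypothesis. They obtained bounds which agree in dimensions two and three, and asked for the true value in general. In both papers separation makes a ball comparable in mass to one approximate cube. Once cubes may touch, a ball can take almost all its mass from a cube which does not contain its centre.

Our main result, Theorem \ref{main}, gives the exact value in every dimension and allows the cubes to touch. Together with Theorems \ref{BM} and \ref{Bar}, it determines $\ureg\mu$ for every self-affine measure on every Bedford--McMullen or Bara\'nski sponge.

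\section{Results}

\subsection{Decompositions with bounded overlap}

The following general principle takes the place of separation. It says that the extremal decay of a doubling measure is already visible in single pieces of any decomposition with bounded overlap.

\begin{thm}\label{overlap}
Let $\mu$ be a compactly supported doubling probability measure on a Euclidean space, and let $s=\ureg\mu$. Suppose that, for each $r\in(0,1)$, $\mu$ is the sum of a finite family $\mathcal M_r$ of non-zero measures, and that every ball of radius $r$ meets the supports of at most $N$ members of $\mathcal M_r$, with $N$ independent of $r$. Then there are $C>0$ and sequences $r_k\in(0,1)$, $\nu_k\in\mathcal M_{r_k}$, $y_k\in\supp\nu_k$ such that
\[
\limsup_{k\to\infty}\frac{\nu_k(B(y_k,\rho r_k))}{\|\nu_k\|}\le C\rho^s\qquad\text{for all }\rho\in(0,1),
\]
where $\|\cdot\|$ denotes total mass.
\end{thm}

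\subsection{Self-similar measures}

Let $\{S_i\}_{i\in\I}$ be a finite iterated function system with attractor $F$. Let $(p_i)_{i\in\I}$ be a positive probability vector, and let $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ be the associated probability measure. For a word $w=i_1\cdots i_n$ we write $S_w=S_{i_1}\circ\dots\circ S_{i_n}$ and $p_w=p_{i_1}\cdots p_{i_n}$.

Suppose first that the $S_i$ are similarities with ratios $c_i$. Let $W_r$ be the set of words with $c_{i_1}\cdots c_{i_n}\le r<c_{i_1}\cdots c_{i_{n-1}}$. We use the \emph{weak separation condition} (WSC), see \cite{LN,Z}, in the following form: the number of distinct maps $S_w$, $w\in W_r$, for which $S_w(F)$ meets a given ball of radius $r$ is uniformly bounded.

\begin{thm}\label{WSC}
If $\mu$ is a doubling self-similar measure satisfying the WSC, then there is $x\in F$ such that
\[
\ureg\mu=T(\mu)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
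\]
\end{thm}

Under the strong separation condition the common value is $\max_i\log p_i/\log c_i$, by \cite[Theorem 2.4]{FH}. Anttila \cite{A} extended that formula to doubling measures with the open set condition and asked about the WSC. The explicit formula cannot survive exact overlaps, as one sees by listing a map twice, but Theorem \ref{WSC} shows that equality in \eqref{chain} does. Hare, Hare and Troscheit \cite{HHT} proved a related identity for the quasi-Assouad dimension of `generalized regular' measures with support $[0,1]$.

It is natural to hope that doubling alone is enough. It is not.

\begin{thm}\label{counter}
There is a doubling self-similar measure $\mu$ on $\R^2$ with $T(\mu)\le 5/2$ and $\ureg\mu\ge3$.
\end{thm}

We do not know whether \eqref{chain} can be strict for a doubling self-similar measure on the line.

\subsection{Self-affine measures}

Let the ambient space be a product $V_1\times\dots\times V_d$ of Euclidean spaces. Let $S_i=(S_{i,1},\dots,S_{i,d})$, where $S_{i,l}$ is a similarity of $V_l$ with ratio $e^{-a_{i,l}}<1$. This includes all systems with invertible diagonal linear parts. If $a_{i,l}=a_{i,m}$ for every $i$, we merge $V_l$ and $V_m$ into one factor, so we may assume that this never happens for $l\ne m$.

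Put $a_i=(a_{i,1},\dots,a_{i,d})$ and
\[
\mathcal K=\Big\{\sum_{i\in\I}x_ia_i:\ x_i\ge0\Big\}.
\]
Since this convex cone lies in none of the hyperplanes $\{y_l=y_m\}$, vectors with distinct coordinates are dense in it. Call a non-empty set $J\subseteq\{1,\dots,d\}$ \emph{principal} if some $y\in\mathcal K$ has $y_l<y_m$ for all $l\in J$ and $m\notin J$. These are the sets which can index the longest sides of a cylinder. For any $J$ write
\[
S_{i,J}=(S_{i,l})_{l\in J},\qquad p_J(i)=\sum_{j\in\I:\ S_{j,J}=S_{i,J}}p_j,\qquad p_\emptyset(i)=1 .
\]

\begin{defn}
The system satisfies the \emph{principal open set condition} (POSC) if there are bounded open sets $U_l\subset V_l$, with $S_{i,l}(U_l)\subseteq U_l$ for all $i$ and $l$, such that $U=\prod_lU_l$ meets $F$ and the following holds. For every principal $J$ and all $i,j\in\I$, either $S_{i,J}=S_{j,J}$, or the images of $U_J=\prod_{l\in J}U_l$ under these two maps are disjoint.
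\end{defn}

This is a mild generalisation of the separation of principal projections condition (SPPC) of \cite{FK}; see Section \ref{compare}. It holds for all Bedford--McMullen, Lalley--Gatzouras and Bara\'nski sponges.

Call a permutation $\sigma=(\sigma_1,\dots,\sigma_d)$ \emph{realisable} if there are non-zero $y^1,\dots,y^d\in\mathcal K$ with
\begin{equation}\label{real}
(y^l+y^{l+1}+\dots+y^d)_{\sigma_l}=1\qquad(l=1,\dots,d).
\end{equation}
Thus the coordinates of some polygonal path from $0$, with directions in $\mathcal K$, reach the value $1$ one at a time in the order $\sigma_d,\dots,\sigma_1$. This can be decided by linear programming. Let $\mathcal C$ be the set of realisable permutations. Write $\sigma[l]=\{\sigma_1,\dots,\sigma_l\}$ and
\[
s_l(\sigma,i)=\frac1{a_{i,\sigma_l}}\log\frac{p_{\sigma[l-1]}(i)}{p_{\sigma[l]}(i)},\qquad
\overline s(\sigma)=\sum_{l=1}^d\max_{i\in\I}s_l(\sigma,i),\qquad
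\underline s(\sigma)=\sum_{l=1}^d\min_{i\in\I}s_l(\sigma,i).
\]

\begin{thm}\label{main}
Let $\mu$ be a self-affine measure satisfying the POSC. Then
\[
\ureg\mu=\begin{cases}\displaystyle\max_{\sigma\in\mathcal C}\overline s(\sigma)&\text{if $\mu$ is doubling,}\\ \infty&\text{otherwise,}\end{cases}
\]
and in both cases $\lreg\mu=\min_{\sigma\in\mathcal C}\underline s(\sigma)$. If the disjoint images in the POSC have disjoint closures, then $\mu$ is doubling.
\end{thm}

Under their very strong SPPC, which asks for disjoint closures, Fraser and Kolossv\'ary \cite[Theorem 2.5]{FK} proved that
\begin{equation}\label{FKb}
\max_{\sigma\in\mathcal B}\overline s(\sigma)\le\ureg\mu\le\max_{\sigma\in\mathcal A}\overline s(\sigma),
\end{equation}
with similar bounds for $\lreg\mu$. Here $\mathcal B$ and $\mathcal A$ are the sets of orderings of cylinders and of approximate cubes, which we recall in Section \ref{compare}. They asked whether the bounds always agree and, if not, what the dimension is \cite[Question 2.6]{FK}. Theorem \ref{main} answers the second part. The next result answers the first, and shows that neither bound is the right value in general.

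\begin{prop}\label{four}
There are two self-affine measures on $\R^4$ satisfying the very strong SPPC which have the same sets $\mathcal A$ and $\mathcal B$, the same numbers $\overline s(\sigma)$ for $\sigma\in\mathcal A$, and different upper regularity dimensions. One attains the lower bound in \eqref{FKb} and the other attains the upper bound.
\end{prop}

\subsection{Doubling measures on sponges}

It remains to decide which case of Theorem \ref{main} occurs. A \emph{Bedford--McMullen sponge} is given by integers $2\le n_1\le\dots\le n_d$, a non-empty set $\I\subseteq\prod_l\{0,\dots,n_l-1\}$, and the maps $S_i(x)=((x_l+i_l)/n_l)_{l=1}^d$. Let $\mathcal L$ consist of $d$ and those $l<d$ with $n_l<n_{l+1}$, and let $l^-$ be the predecessor of $l$ in $\mathcal L\cup\{0\}$. Write $i|l=(i_1,\dots,i_l)$ and $\I_l=\{i|l:i\in\I\}$, and let $p(i|l)$ be the sum of $p_j$ over all $j$ with $j|l=i|l$.

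Call $i,j\in\I_l$ \emph{linked} if there are words $u,v$ over $\I_l$, of the same length, such that $uiii\cdots$ and $vjjj\cdots$ code the same point of $[0,1]^l$. We will see that words of length at most $l$ suffice.

\begin{thm}\label{BM}
Let $\mu$ be any self-affine measure on any Bedford--McMullen sponge. If $p(i)=p(j)$ for every $l\in\mathcal L$ and every linked pair $i,j\in\I_l$, then
\[
\ureg\mu=\sum_{l\in\mathcal L}\ \max_{i\in\I}\frac{\log\big(p(i|l^-)/p(i|l)\big)}{\log n_l}.
\]
Otherwise $\ureg\mu=\infty$.
\end{thm}

Under the very strong separation condition no two distinct letters are linked, and we recover \cite[Theorem 2.6]{FH}. Doubling was characterised for planar Bedford--McMullen carpets by Li, Wei and Wen \cite{LWW}, and for self-similar measures with the open set condition by Yung \cite{Y}.

A \emph{Bara\'nski sponge} is defined similarly, with $\I\subseteq\prod_l\mathcal D_l$. Each $\mathcal D_l$ is now a finite set of increasing affine contractions of $[0,1]$, called \emph{digits}, whose images have disjoint interiors. Let $\I_J$ be the projection of $\I$ to the coordinates in $J$. For $u\in\I_J$ let $p(u)$ be the total probability of the letters projecting to $u$. Let $e^{-a_l(u)}$ be the ratio of the $l$th digit of $u$ if $l\in J$, and put $a_l(u)=0$ otherwise.

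A \emph{pattern} is a sequence $u=(u_1,\dots,u_n)$ with $u_k\in\I_{J_k}$ and $J_1\supseteq\dots\supseteq J_n$, where empty sets are allowed. Its $l$th \emph{row} is the word formed by its $l$th digits, and this word codes a closed subinterval of $[0,1]$. Two patterns of the same length are \emph{neighbours} if, for each $l$, their $l$th rows are equal or code intervals with exactly one common point. In the second case, the first position where these rows differ is called a \emph{splitting position}.

\begin{thm}\label{Bar}
A self-affine measure on a Bara\'nski sponge in $\R^d$ is doubling if and only if
\begin{equation}\label{identity}
\prod_kp(u_k)^{x_k}=\prod_kp(v_k)^{x_k}
\end{equation}
for all neighbours $u,v$ of length at most $3d$ and all weights $x_k\ge0$ which vanish at the splitting positions and satisfy
\begin{equation}\label{balance}
\sum_kx_ka_l(u_k)=\sum_kx_ka_l(v_k)=1\qquad(l=1,\dots,d).
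\end{equation}
\end{thm}

It is enough to check \eqref{identity} at the vertices of the polyhedron of weights, so this is a finite list of identities. Some grid structure is needed for such a test. The next result shows that, already for Lalley--Gatzouras carpets, doubling cannot be described by finitely many analytic equations and inequalities in the parameters.

\begin{prop}\label{LG}
For $\beta\in[0,1/2]$ let $\mu_\beta$ be generated by the maps $S_1,\dots,S_4$ which send $(x,y)$ to
\[
\Big(\frac x3,\frac y4\Big),\quad\Big(\frac x3,\frac{y+3}4\Big),\quad\Big(\frac{x+1}3,\frac{y-\beta}4+\frac18\Big),\quad\Big(\frac{x+2}3,\frac y4+\frac38\Big),
\]
with probabilities $\frac16,\frac16,\frac13,\frac13$. Let $K$ be the Cantor set generated by $y/4$ and $(y+3)/4$. Then $\ureg\mu_\beta=\infty$ if $\beta\in K$, and $\ureg\mu_\beta=3/2$ if $\beta\notin K$.
\end{prop}

\section{Proofs}

Theorems \ref{overlap} and \ref{WSC} are proved in Sections \ref{pfoverlap} and \ref{pfWSC}. Section \ref{pfcounter} contains the example for Theorem \ref{counter} and is not used later. We prove Theorem \ref{main} in Section \ref{pfmain} and compare it with \cite{FK} in Section \ref{compare}. The last three sections concern doubling.

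\subsection{Proof of Theorem \ref{overlap}: bounded overlap}\label{pfoverlap}

We may assume $s>0$. Put $s_k=s-1/k$ for large $k$, and $\varphi_x(t)=-\log\mu(B(x,e^{-t}))$. By doubling there is $M$ such that $\varphi_x(t+1)-\varphi_x(t)\le M$ for all $x\in\supp\mu$ and all $t$.

We first select scales by a pigeonhole argument familiar from the theory of microsets \cite{Fu}. Let $\psi_x(t)=\varphi_x(t)-s_kt$. Since $s_k<s$, there are $x_k\in\supp\mu$ and integers $1\le t_0<t_1$ with $\psi_{x_k}(t_1)-\psi_{x_k}(t_0)>Mk$. Let $t$ minimise $\psi_{x_k}$ over the integers in $[t_0,t_1]$. Then $\psi_{x_k}(t_1)-\psi_{x_k}(t)>Mk$, so $t_1-t>k$. With $r_k=e^{-t}$, minimality gives
\begin{equation}\label{decay}
\mu(B(x_k,e^{-n}r_k))\le e^{-s_kn}\mu(B(x_k,r_k))\qquad(n=0,\dots,k).
\end{equation}

List the members $\nu_{k,j}$ of $\mathcal M_{r_k}$ whose supports meet $B(x_k,r_k)$. Along a subsequence their number is constant, and the limits
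\[
m_j=\lim_k\frac{\|\nu_{k,j}\|}{\mu(B(x_k,r_k))}\in[0,\infty],\qquad
\delta_j=\lim_k\frac{\operatorname{dist}(x_k,\supp\nu_{k,j})}{r_k}\in[0,1]
\]
exist. Take $\rho_0\in(0,1)$ smaller than every positive $\delta_j$. For large $k$, only the pieces with $\delta_j=0$ charge $B(x_k,\rho_0r_k)$. By doubling, this ball carries a fixed proportion of $\mu(B(x_k,r_k))$. Hence some $j$ has both $\delta_j=0$ and $m_j>0$.

Let $\nu_k=\nu_{k,j}$, and let $y_k$ be a point of its support nearest to $x_k$. For fixed $\rho<1/2$ and large $k$ we have $B(y_k,\rho r_k)\subseteq B(x_k,2\rho r_k)$. So \eqref{decay} bounds the required upper limit by $(2e\rho)^s/m_j$. The range $\rho\ge1/2$ is trivial. \qed

\subsection{Proof of Theorem \ref{WSC}: weak separation}\label{pfWSC}

Group together the terms with the same map in $\mu=\sum_{w\in W_r}p_w\,\mu\circ S_w^{-1}$. By the WSC, Theorem \ref{overlap} applies to this decomposition. Each $\nu_k$ is a multiple of $\mu\circ g_k^{-1}$ for a similarity $g_k$ of ratio at most $r_k$. The points $z_k=g_k^{-1}(y_k)\in F$ therefore satisfy
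\[
\mu(B(z_k,\rho))\le\nu_k(B(y_k,\rho r_k))/\|\nu_k\|.
\]
If $x$ is an accumulation point of $(z_k)$, then $\mu(B(x,\rho/2))\le C\rho^s$ for all $\rho\in(0,1)$. So the lower local dimension at $x$ is at least $s=\ureg\mu$, and \eqref{chain} completes the proof. \qed

\subsection{Proof of Theorem \ref{counter}: general overlaps}\label{pfcounter}

We build a density containing many rectangles whose corners crowd along a ray. A symmetry will make the density self-similar. In this section we use the maximum norm.

\emph{Construction.} Let $Q=[-1,1]^2$, $E=[0,1]\times[-1,1]$, $\xi=(-2/3,0)$ and $\eta=(-1/3,0)$. Put
\[
f(z)=\eta+\frac{z-\eta}{64},\qquad g(z)=\xi+\frac{z-\xi}{100},\qquad g_\pm(z)=\xi\pm\frac{z-\eta}{100}.
\]
Let $\Gamma_\gamma=\{(x,y):|y|\le\gamma|x|\}$ and $D=\{z:|z-\xi|\le1/50\}$. Choose a finite union $G$ of closed squares from a rational grid, with $\xi\notin G$ and
\[
\{z\in\xi+\Gamma_{3/2}:\ 1/5000\le|z-\xi|\le1/50\}\subseteq G\subseteq D\cap(\xi+\Gamma_2).
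\]
For a Borel function $0\le h\le\one_Q$ let
\[
u_h=\tfrac18h\circ f^{-1}+\tfrac1{10}\big(h\circ g^{-1}+h\circ g_+^{-1}+h\circ g_-^{-1}+\one_G\big).
\]
The two summands are supported in the disjoint subsets $f(Q)$ and $D$ of $Q\setminus E$, and $u_h\le2/5$. By the contraction principle in the supremum norm, there is $0\le h\le\one_Q$ with
\[
h(z)=u_h(z)+\one_E(z)-u_h(-z).
\]
Then $h\ge3/5$ on $E$, and $h(z)+h(-z)=\one_Q(z)$ almost everywhere. Let $\mu$ be the normalisation of $h(z)\,dz$.

\emph{Self-similarity.} Call $h\circ S^{-1}$ a copy of $h$ if $S$ is a contracting similarity. Write
\[
h(z)=\big[u_h-\tfrac1{10}\one_G\big](z)+\big[u_{\one_Q}-u_h\big](-z)+\big[\tfrac1{10}\one_G(z)+\one_E(z)-u_{\one_Q}(-z)\big].
\]
The first term is a positive combination of copies of $h$. So is the second, because $\one_Q(z)-h(z)=h(-z)$. The third is a non-negative step function on a fine rational square grid, and the indicator of a grid square is a sum of two copies of $h$. Thus $h$ is almost everywhere a finite positive combination of its copies. Integrating shows that the corresponding coefficients for $\mu$ sum to one, so $\mu$ is self-similar.

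\emph{The density near $\xi$.} Put $h_E=h\one_E$ and $h_D=h\one_D$. Iterating the equation for $h$ gives
\begin{align}
h&=\sum_{b\ge0}8^{-b}(h_E+h_D)\circ f^{-b},\label{hsum}\\
h_D&=\sum_{a\ge0}10^{-a-1}\big((h-h_D)\circ g^{-1}+\one_G+h\circ g_+^{-1}+h\circ g_-^{-1}\big)\circ g^{-a}.\label{hDsum}
\end{align}
Let $E'=E-\eta=[1/3,4/3]\times[-1,1]$ and $\Lambda=\{100^{-a}64^{-b}:a\ge1,\ b\ge0\}$. Let $n(z)$ be the number of $\lambda\in\Lambda$ with $z\in\pm\lambda E'$. Since $\log100/\log64$ is irrational, equidistribution gives an absolute constant $c>0$ such that, for each fixed $\theta>1$,
\begin{equation}\label{equi}
\#(\Lambda\cap[\lambda,\theta\lambda])\sim c\log\theta\,\log(1/\lambda)\qquad(\lambda\to0).
\end{equation}
For $x>0$, the point $(x,y)$ lies in $\lambda E'$ exactly when $\max\{3x/4,|y|\}\le\lambda\le3x$. Hence $n$ vanishes off $\Gamma_3$. For small $z\ne0$ we have $n(z)\lesssim\log(1/|z|)$, and $n(z)\asymp\log(1/|z|)$ on $\Gamma_\gamma$ for any fixed $\gamma<3$.

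Substitute \eqref{hsum} into the last two terms of \eqref{hDsum} and evaluate at $\xi+z$. The resulting terms involving $h_E$ contribute $\asymp|z|^{1/2}n(z)$. Since $E\cup f(Q)\subset\xi+\Gamma_{3/2}$ and $D\subset\eta+\Gamma_{3/2}$, all other terms are supported in $G^*=\bigcup_{a\ge0}g^a(G)\subset\xi+\Gamma_2$. On $G^*$ their sum is $\gtrsim|z|^{1/2}$ and $\lesssim|z|^{1/2}\log(1/|z|)$. Therefore the measure $m=h_D(\xi+z)\,dz$ has density $\asymp|z|^{1/2}n(z)$ near $0$. Outside any fixed neighbourhood of $0$, its density is comparable to the indicator of a finite union of rectangles.

\emph{Doubling.} We claim that $m$ is doubling and that $m(B(z,r))\gtrsim r^{5/2}$ for $z\in\supp m$ and $r<1$. By the last paragraph, only small $z$ and $r$ need attention. If $r\ge|z|/100$, then $B(z,r)$ contains a ball of radius $\asymp r$ which lies at distance $\asymp r$ from $0$ in a fixed cone $\Gamma_\gamma$ with $\gamma<3$. Hence
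\begin{equation}\label{big}
m(B(z,r))\asymp r^{5/2}\log(1/r).
\end{equation}

Now let $r<|z|/100$. By symmetry assume $z=(x,y)\in\lambda_0E'$, where $\lambda_0=100^{-a_0}64^{-b_0}\in\Lambda$. The rectangle $\lambda E'$ is within distance $r$ of $z$ exactly when $\lambda$ lies in
\[
I_r=\big[\max\{3(x-r)/4,\ |y|-r\},\ 3(x+r)\big].
\]
With $N(r)=\#(\Lambda\cap I_r)\ge1$, we get
\begin{equation}\label{small}
|z|^{1/2}r^2N(r/2)\lesssim m(B(z,r))\le m(B(z,2r))\lesssim|z|^{1/2}r^2N(2r).
\end{equation}
It remains to show that $N(2r)\lesssim N(r/2)$. The set $I_{2r}\setminus I_{r/2}$ consists of two intervals of length $O(r)$ whose points are $\asymp\lambda_0$, while $I_{r/2}\supseteq[\lambda_0-3r/8,\lambda_0+3r/8]$.

Suppose $a_0\ge b_0$; the other case is symmetric. The elements of $\Lambda$ in the two intervals have $a=O(a_0)$. So they can be divided into boundedly many classes such that, within a class, the exponents $a$ differ by less than $a_0/2$ and all quotients are within $3r/(8\lambda_0)$ of $1$. In a given class let $\lambda_*$ have the least exponent $b$. Then $\lambda\mapsto\lambda_0\lambda/\lambda_*$ maps the class injectively into $\Lambda\cap I_{r/2}$. This proves the claim.

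In \eqref{hsum}, each of the sets $f^b(E)$ and $f^b(D)$ is at distance $\gtrsim64^{-b}$ from all the others. Consider a ball centred at a point of $\supp\mu$ in one of these sets. If its radius is below a small multiple of $64^{-b}$, it sees only a rescaled $h_E$ or $h_D$, with lengths multiplied by $64^{-b}$ and masses by $64^{-5b/2}$. For larger radii $r<1$, and for balls centred at $\eta$, the mass is $\asymp r^{5/2}$. Hence $\mu$ is doubling and $\mu(B(z,r))\gtrsim r^{5/2}$ on its support. The latter gives $\underline\tau(q)\ge5q/2-2$ for $q<0$, so $T(\mu)\le5/2$.

\emph{The corners.} Fix a small $\rho>0$, and take $z=\lambda_0(1/3,1)$ and $r=\rho\lambda_0$ with $\lambda_0\in\Lambda$. Then $I_{2r}=\lambda_0[1-2\rho,1+6\rho]$. For small enough $\lambda_0$, the estimates \eqref{equi}, \eqref{big} and \eqref{small} give
\[
m(B(z,\rho\lambda_0))\lesssim\rho^3\lambda_0^{5/2}\log(1/\lambda_0)\asymp\rho^3m(B(z,\lambda_0)),
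\]
with constants independent of $\rho$. Hence $\ureg\mu\ge3$. \qed

\subsection{Proof of Theorem \ref{main}: self-affine measures}\label{pfmain}

Let $\PP$ be the Bernoulli measure on $\I^{\mathbb N}$ and let $\pi$ be the coding map, so that $\mu=\PP\circ\pi^{-1}$. We use approximate cubes as in \cite{O,FH,FK}. For $\omega\in\I^{\mathbb N}$ and $t>0$ put
\[
X(k)=a_{\omega_1}+\dots+a_{\omega_k},\qquad k_l=k_l(\omega,t)=\min\{k:X_l(k)\ge t\}.
\]
The set $J_k=\{l:k\le k_l\}=\{l:X_l(k-1)<t\}$ is principal or empty. The \emph{cube} of $\omega$ at level $t$, and its mass, are
\begin{equation}\label{cube}
Q(\omega,t)=\{\tau:\ S_{\tau_k,J_k}=S_{\omega_k,J_k}\text{ for all }k\},\qquad\PP(Q(\omega,t))=\prod_kp_{J_k}(\omega_k).
\end{equation}
The cubes at level $t$ partition $\I^{\mathbb N}$, and the partitions refine as $t$ increases. Moving one $k_l$ by one place changes just one factor of the product. We will use the following consequence repeatedly.

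\begin{itemize}
\item[($*$)] Bounded changes of the $k_l$, and in particular bounded changes of $t$, alter the product in \eqref{cube} by a bounded factor.
\end{itemize}

The \emph{box} of $Q(\omega,t)$ is the open set $\prod_lS_{\omega_1\cdots\omega_{k_l},l}(U_l)$. It has diameter $\lesssim e^{-t}$, it contains a ball of radius $\gtrsim e^{-t}$, and its closure contains $\pi(Q(\omega,t))$. By ($*$), for each fixed $c>0$,
\begin{equation}\label{ballcube}
\mu(B(\pi\omega,ce^{-t}))\gtrsim\PP(Q(\omega,t)).
\end{equation}

Distinct cubes at level $t$ have disjoint boxes. Indeed, let $\tau\notin Q(\omega,t)$, let $k$ be the first position at which the condition in \eqref{cube} fails, and put $J=J_k$. The first $k-1$ maps of $\omega$ and $\tau$ agree on $J$, so $k\le k_l(\tau,t)$ for $l\in J$. The projections of the two boxes to the factors in $J$ therefore lie in the images of the disjoint sets $S_{\omega_k,J}(U_J)$ and $S_{\tau_k,J}(U_J)$ under one injective map. Comparing volumes now gives the following.

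\begin{itemize}
\item[($**$)] A ball of radius $e^{-t}$ meets $\pi(Q)$ for boundedly many cubes $Q$ at level $t$.
\end{itemize}

The injective map above has ratio greater than $e^{-t}$ in each factor. So if the images in the POSC have disjoint closures, then distinct boxes are at distance $\gtrsim e^{-t}$. In that case \eqref{ballcube} can be reversed for small $c$, and ($*$) shows that $\mu$ is doubling.

Write $\overline s=\max_{\mathcal C}\overline s(\sigma)$ and $\underline s=\min_{\mathcal C}\underline s(\sigma)$.

\begin{lma}\label{symbolic}
Uniformly in $\omega$ and $t,h>0$,
\[
e^{\underline sh}\lesssim\frac{\PP(Q(\omega,t))}{\PP(Q(\omega,t+h))}\lesssim e^{\overline sh}.
\]
\end{lma}

\begin{proof}
By ($*$) we may assume $t>1$. We replace the $k_l$ by continuous functions of $t$ which almost never coincide. Extend $X$ to $[0,\infty)$ by linear interpolation. Choose $v\in\mathcal K$ with $|v|\le1$ such that $v+X(k)$ has distinct coordinates for every integer $k\ge0$. All but countably many small positive multiples of a vector in $\mathcal K$ with distinct coordinates will do.

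Put $Y=v+X$, and define $u_l(t)>0$ by $Y_l(u_l(t))=t$. Then $u_l(t)=k_l(\omega,t)+O(1)$, uniformly in $\omega$ and $v$. So the Lipschitz function
\[
\Phi(t)=-\int_0^\infty\log p_{\{l\,:\,u<u_l(t)\}}(\omega_{\lceil u\rceil})\,du
\]
equals $-\log\PP(Q(\omega,t))+O(1)$.

For $l\ne m$, the function $Y_l-Y_m$ is affine between consecutive integers and non-zero at the integers. Hence, for $t$ outside a discrete set, the $u_l(t)$ are distinct and are not integers. Fix such a $t$, and define $\sigma$ by $u_{\sigma_1}>\dots>u_{\sigma_d}$. The vectors
\[
y^d=Y(u_{\sigma_d}),\qquad y^l=Y(u_{\sigma_l})-Y(u_{\sigma_{l+1}})\quad(l<d)
\]
are non-zero elements of $\mathcal K$ which satisfy \eqref{real}. Thus $\sigma\in\mathcal C$.

Let $i_l$ be the letter of $\omega$ at position $\lceil u_{\sigma_l}\rceil$. As $t$ increases, $u_{\sigma_l}$ moves with speed $1/a_{i_l,\sigma_l}$. On the interval it sweeps out, the index set in the integrand changes from $\sigma[l-1]$ to $\sigma[l]$. Therefore
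\[
\Phi'(t)=\sum_{l=1}^ds_l(\sigma,i_l)\in[\underline s,\overline s].
\]
Integrating proves the lemma.
\end{proof}

\emph{The bound $\ureg\mu\le\overline s$ for doubling $\mu$.} For $r=e^{-t}$, decompose $\mu$ into the measures $\PP|_Q\circ\pi^{-1}$, where $Q$ runs over the cubes at level $t$. Their supports are the sets $\pi(Q)$, so Theorem \ref{overlap} applies by ($**$). Let $\nu$ be the piece given by $Q$, and let $y=\pi\omega$ with $\omega\in Q$. For a suitable constant $C'$, Lemma \ref{symbolic} gives
\[
\nu(B(y,\rho r))\ge\PP\big(Q(\omega,t+\log(1/\rho)+C')\big)\gtrsim\rho^{\overline s}\|\nu\|.
\]
Thus $\rho^{\overline s}\lesssim\rho^{s}$ for all $\rho\in(0,1)$, where $s=\ureg\mu$. Hence $s\le\overline s$.

\emph{The bound $\lreg\mu\ge\underline s$.} We may assume that $r/R$ is small. The ball $B(x,r)$ meets the images of boundedly many cubes at level $\log(1/r)$. Each of these lies in a cube at level $\log(1/R)+C'$ whose image is contained in $B(x,R)$. Lemma \ref{symbolic} then gives $\mu(B(x,r))\lesssim(r/R)^{\underline s}\mu(B(x,R))$.

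\emph{The reverse bounds.} We need balls which meet the image of only one cube. Since $U$ meets $F$, there is a word $w$ with $S_w(\overline U)\subset U$.

\begin{lma}\label{isolate}
For each $M$ there is $c>0$ with the following property. Suppose that $t$ is large and that, for every $l$, a copy of $w$ begins in $\omega$ within $M$ places of $k_l(\omega,t)$. Then $\mu(B(\pi\omega,ce^{-t}))\asymp\PP(Q(\omega,t))$.
\end{lma}

\begin{proof}
Let the copy for $l$ begin just after position $b_l$. For a constant $M'$ we have $k_l(\omega,t-M')\le b_l$ for all $l$. The $l$th component of $\pi\omega$ lies in $S_{\omega_1\cdots\omega_{b_l}w,l}(\overline{U_l})$. This set is at distance $\gtrsim e^{-t}$ from the complement of $S_{\omega_1\cdots\omega_{b_l},l}(U_l)$. So for small $c$ the ball lies in the box of $Q(\omega,t-M')$, which misses the closures of all other boxes at that level. The mass of the ball is therefore at most $\PP(Q(\omega,t-M'))$. Now use ($*$) and \eqref{ballcube}.
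\end{proof}

As in \cite{FH}, we place a long constant block at each $k_l$. Fix $\sigma\in\mathcal C$, vectors $y^l$ as in \eqref{real}, letters $i_1,\dots,i_d\in\I$, and $h>0$. Put $m_l=\lceil h/a_{i_l,\sigma_l}\rceil$. By choosing letter frequencies, take infinite words $\zeta_l$ such that the average of $a_i$ over the first $n$ letters of $\zeta_l$ tends to a positive multiple of $y^l$. For large $t$, let $\omega$ begin with
\[
(z_d\,w\,i_d^{m_d}\,w)\,(z_{d-1}\,w\,i_{d-1}^{m_{d-1}}\,w)\cdots(z_1\,w\,i_1^{m_1}\,w),
\]
where $z_l$ is the shortest prefix of $\zeta_l$ at whose end $X_{\sigma_l}\ge t$.

We claim that $X=t(y^l+\dots+y^d)+o(t)$ at the end of $z_l$, as $t\to\infty$ with $h$ fixed. By downward induction, $X=t(y^{l+1}+\dots+y^d)+o(t)$ just before $z_l$. By \eqref{real}, the coordinate $X_{\sigma_l}$ then falls short of $t$ by $t\,y^l_{\sigma_l}+o(t)$, and $y^l_{\sigma_l}>0$. So $z_l$ is non-empty and adds $ty^l+o(t)$ to $X$, as claimed.

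In particular, $k_{\sigma_l}(\omega,t)$ is the last position of $z_l$, and $k_{\sigma_l}(\omega,t+h)$ is within $O(1)$ of the end of the block $i_l^{m_l}$. Here and below the constants do not depend on $h$. Lemma \ref{isolate} applies at both levels. By ($*$) we may compute the masses of the two cubes as though each $k_{\sigma_l}$ moved exactly across its block, where the index set changes from $\sigma[l-1]$ to $\sigma[l]$. Hence
\[
\frac{\mu(B(\pi\omega,ce^{-t}))}{\mu(B(\pi\omega,ce^{-t-h}))}\asymp\prod_{l=1}^d\Big(\frac{p_{\sigma[l-1]}(i_l)}{p_{\sigma[l]}(i_l)}\Big)^{m_l}\asymp\exp\Big(h\sum_{l=1}^ds_l(\sigma,i_l)\Big).
\]
Since $h$ is arbitrary, $\lreg\mu\le\sum_ls_l(\sigma,i_l)\le\ureg\mu$. Optimising over $\sigma$ and the $i_l$ completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{four}: comparison of orderings}\label{compare}

The set $\mathcal B$ consists of those $\sigma$ for which $y_{\sigma_1}<\dots<y_{\sigma_d}$ for some $y\in\mathcal K$; see \cite[Lemma 3.1]{FK}. The set $\mathcal A$ consists of the orderings obtained by listing the coordinates in decreasing order of $k_l(\omega,t)$, for some $\omega$ and $t$. Ties are listed in increasing order of $X_l(k_l)$, and then of $l$. Taking all the $y^l$ in \eqref{real} parallel shows that $\mathcal B\subseteq\mathcal C$. The word constructed above shows that $\mathcal C\subseteq\mathcal A$.

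The SPPC asks for the alternative in the POSC, with $U_l=(0,1)$, for every initial segment $J$ of an ordering in $\mathcal A$. Every principal set is such a segment, since vectors with distinct coordinates are dense in $\mathcal K$.

To see that the SPPC implies the POSC, it remains to arrange that $U$ meets $F$. If the $l$th projection of $F$ misses $(0,1)$, then it is a single endpoint fixed by all the maps. That coordinate never separates two images, and we may replace $U_l$ by an interval centred at the fixed point. For each $l$ there is now a word mapping $\overline{U_l}$ into $U_l$. The concatenation of these words maps $\overline U$, and hence $F$, into $U$.

For the proposition, take $m\in\{12,18\}$ and three maps with probabilities $\frac19,\frac49,\frac49$ and
\[
a_1=\alpha\log3,\quad a_2=a_3=\beta\log3,\qquad\text{where }\alpha=(8,6,m,9),\quad\beta=(1,2,3,4).
\]
Choose the translations so that $S_2$ and $S_3$ agree in the first two coordinates and, in each coordinate, distinct maps send $[0,1]$ to disjoint subintervals of $[0,1]$. The very strong SPPC then holds.

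Coordinates $1$ and $2$ precede $3$ and $4$ in every ordering in $\mathcal A$. The vector $x\alpha+y\beta$ puts $1$ before $2$ when $y>2x$, and $3$ before $4$ when $y>(m-9)x$. Hence $\mathcal B=\{1234,1243,2143\}$. The word $\omega=211\cdots$ at level $t=3\log3$ gives the ordering $2134$. So $\mathcal A=\mathcal B\cup\{2134\}$ for both values of $m$. With $\theta=\log2/\log3$ we find, again for both values,
\[
\overline s(1243)=\tfrac14+\tfrac\theta4,\quad\overline s(1234)=\tfrac14+\tfrac\theta3,\quad\overline s(2143)=\tfrac13+\tfrac\theta4,\quad\overline s(2134)=\tfrac13+\tfrac\theta3 .
\]
The bounds in \eqref{FKb} are therefore $\frac13+\frac\theta4$ and $\frac13+\frac\theta3$.

If $m=12$, then coordinates $4,3,1,2$ of $\beta/6+x\alpha$ reach $1$ at $x=\frac1{27}<\frac1{24}<\frac5{48}<\frac19$. So $2134\in\mathcal C$, and the upper bound is attained.

Let $m=18$, and suppose that $2134\in\mathcal C$. Write $y^4=x\alpha+y\beta$ and $y^2+y^3+y^4=x'\alpha+y'\beta$, so that $y'\ge y$. By \eqref{real},
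\[
18x+3y<1=9x+4y\qquad\text{and}\qquad6x'+2y'<1=8x'+y'.
\]
The first relation gives $y>1/5$ and the second gives $y'<1/5$, a contradiction. So $\mathcal C=\mathcal B$, and the lower bound is attained. \qed

\subsection{Proof of Theorem \ref{Bar}: Bara\'nski sponges}\label{pfBar}

From now on $l$ indexes single coordinates. This does not affect the cubes, since merged coordinates have the same $k_l$. A pattern $u$ determines the set of infinite words extending it, which has mass $\prod_kp(u_k)$. Every cube is of this form, and we pad patterns with empty letters when necessary.

Write $\mathsf L$ and $\mathsf R$ for the digits of $\mathcal D_l$ fixing $0$ and $1$, when they exist. Two rows code intervals with exactly one common point precisely when they are, in some order,
\begin{equation}\label{rows}
z\alpha\mathsf R^m\quad\text{and}\quad z\beta\mathsf L^n,\qquad\text{where }\alpha(1)=\beta(0)\text{ and }m,n\ge0.
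\end{equation}
It follows that deleting or repeating a non-splitting position, in both patterns at once, takes neighbours to neighbours.

If the $l$th rows of two cubes at level $t$ are unequal, then neither is a prefix of the other. If they are also not of the form \eqref{rows}, then the first offending digit opens a gap of length $\gtrsim e^{-t}$ between their intervals. So there is $\delta_0>0$ such that
\begin{equation}\label{gap}
|\pi\omega-\pi\tau|<\delta_0e^{-t}\quad\Longrightarrow\quad Q(\omega,t)\text{ and }Q(\tau,t)\text{ are neighbours.}
\end{equation}

\begin{lma}\label{comparable}
For a Bara\'nski sponge the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is doubling;
\item[(ii)] $\mu(B(\pi\omega,e^{-t}))\asymp\PP(Q(\omega,t))$;
\item[(iii)] neighbouring cubes at the same level have uniformly comparable masses.
\end{enumerate}
\end{lma}

\begin{proof}
By \eqref{gap}, \eqref{ballcube}, ($*$) and ($**$), (iii) implies (ii). By ($*$), (ii) implies (i). Also (i) and (ii) together imply (iii). It remains to deduce (ii) from (i).

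Suppose that $\mu$ is doubling and that
\[
H(\omega,t)=\mu(B(\pi\omega,e^{-t}))/\PP(Q(\omega,t))\to\infty
\]
along a sequence of pairs $(\omega,t)$, whose index we suppress. Necessarily $t\to\infty$. Call a coordinate $l$ \emph{free} if there is $M$ such that, for every term of the sequence, the $l$th digits of $\omega$ within $M$ places of $k_l(\omega,t)$ include one other than $\mathsf L$ and one other than $\mathsf R$. Choose a sequence with as many free coordinates as possible. We will construct one with more.

Decreasing $t$ by a constant, we may assume that these digits come after position $k_l$. Then, for free $l$, the point $(\pi\omega)_l$ is at distance $\gtrsim e^{-t}$ from both ends of the interval coded by the $l$th row of $Q(\omega,t)$. Fix a small $\delta>0$. By doubling and ($**$) there is $\tau$ with
\[
|\pi\omega-\pi\tau|<\delta e^{-t}\qquad\text{and}\qquad\PP(Q(\tau,t))\gtrsim\mu(B(\pi\omega,e^{-t})).
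\]
Let $Z$ be the set of coordinates in which the rows of $Q(\omega,t)$ and $Q(\tau,t)$ differ. It is eventually non-empty because $H\to\infty$. It contains no free coordinate if $\delta$ is small enough.

For small $\delta$, \eqref{gap} applies at level $t$ and also at level $t+\max_{i,l}a_{i,l}$. So for each $l\in Z$ we can write $\{e_l,e_l'\}=\{\mathsf L,\mathsf R\}$ in such a way that, after the splitting position of $l$, the $l$th digits of $\omega$ equal $e_l$ up to position $k_l(\omega,t)+1$, and those of $\tau$ equal $e_l'$ up to position $k_l(\tau,t)+1$.

Let $n$ be the last splitting position, let $l_0\in Z$ be a coordinate which splits there, and put $j=\tau_{n+1}\in\I$. Then $j_l=e'_l$ whenever $l\in Z$ and $k_l(\tau,t)\ge n$. In particular $j_{l_0}\ne e_{l_0}$. Among the $l\in Z$ with $j_l\ne e_l$, choose $l_1$ for which $q=k_{l_1}(\omega,t)$ is largest. Then $q\ge k_{l_0}(\omega,t)\ge n$.

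In each of the two patterns, insert just after position $q$ the projection of $j$ to those rows which are longer than $q$. The new patterns are still neighbours. Indeed, equal rows stay equal. For $l\in Z$, a lengthened row of $\omega$ receives $e_l$, by the choice of $q$, and a lengthened row of $\tau$ receives $e'_l$, since $q\ge n$. The masses of the patterns and the lengths of their intervals change by bounded factors.

The word $\omega'=\omega_1\cdots\omega_q\,j\,\omega_{q+1}\cdots$ extends the first new pattern, and $k_l(\omega',t)=k_l(\omega,t)+O(1)$ for all $l$. Hence $\PP(Q(\omega',t))\asymp\PP(Q(\omega,t))$ by ($*$). The image of the second new pattern lies within $O(e^{-t})$ of $\pi\omega'$, so doubling gives $\mu(B(\pi\omega',e^{-t}))\gtrsim\PP(Q(\tau,t))$. Thus $H(\omega',t)\gtrsim H(\omega,t)\to\infty$.

Pass to a subsequence on which $l_1$ is constant. All free coordinates remain free for $(\omega',t)$. In addition $l_1$ is now free, because $\omega'$ has distinct $l_1$th digits at positions $q+1$ and $q+2$. This is a contradiction.
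\end{proof}

\emph{Necessity.} Let $\mu$ be doubling, and take $u$, $v$ and $x$ as in the theorem. Repeat each position $k$ a further $\lfloor tx_k\rfloor$ times. By \eqref{balance}, this gives neighbours all of whose intervals have length $\asymp e^{-t}$. By ($*$), Lemma \ref{comparable}(ii) and doubling, their masses are comparable. Letting $t\to\infty$ gives \eqref{identity}.

\emph{Sufficiency.} First, the hypothesis extends to neighbours of any length. After discarding positions where both letters are empty, the admissible weights form a polytope. Each vertex has at most $2d$ non-zero entries, since \eqref{balance} consists of $2d$ equations. Keeping only these positions and the splitting positions leaves neighbours of length at most $3d$. So \eqref{identity} holds at every vertex, and hence on the whole polytope.

Now take neighbouring cubes at level $t$. Among the non-splitting positions, keep one occurrence of each pair $(u_k,v_k)$ whose letters are not both empty, and let $x_k$ be its multiplicity. Keep the splitting positions too. The resulting neighbours belong to a fixed finite family.

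For these neighbours, let $A$ be the matrix with $2d$ rows whose columns, indexed by the non-splitting positions, list the numbers $a_l(u_k)$ and $a_l(v_k)$. Put $\Delta_k=\log(p(u_k)/p(v_k))$. Then $Ax=t\one+O(1)$, where $\one=(1,\dots,1)$, and the logarithm of the ratio of the masses of the cubes is $\Delta\cdot x+O(1)$.

By \eqref{identity} and scaling, $\Delta\cdot x'=0$ whenever $x'\ge0$ and $Ax'\in\R\one$. Farkas' lemma therefore provides $y\perp\one$ with $\Delta\le A^{\mathsf T}y$ coordinatewise. Hence $\Delta\cdot x\le y\cdot Ax=O(1)$. Exchanging the two cubes gives the opposite bound, so Lemma \ref{comparable}(iii) holds. \qed

\subsection{Proof of Theorem \ref{BM}: Bedford--McMullen sponges}

Here $\mathcal K$ is a ray. After merging coordinates with equal $n_l$, the only realisable permutation is the identity, and Theorem \ref{main} gives the stated formula when $\mu$ is doubling. We must show that the condition on linked pairs is equivalent to Lemma \ref{comparable}(iii). Note that $k_l=\lceil t/\log n_l\rceil$ does not depend on $\omega$, and that each non-empty $J_k$ equals $\{1,\dots,l\}$ for some $l\in\mathcal L$.

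Let $u,v$ be neighbouring cubes and let $k$ be a non-splitting position. Project the first $k-1$ letters to $J_k$, and then repeat position $k$ forever. By \eqref{rows}, the two infinite words code the same point, so $u_k$ and $v_k$ are linked. If linked letters have equal probabilities, the two products in \eqref{cube} therefore differ in at most $d$ factors, and (iii) follows. Deleting non-splitting positions also shows that words of length at most $l$ suffice in the definition of linked letters.

Conversely, let $l\in\mathcal L$ be least such that some linked $i,j\in\I_l$ have $p(i)\ne p(j)$. Put $q=k_{l+1}$, or $q=0$ if $l=d$. Lift $uiii\cdots$ and $vjjj\cdots$ to words over $\I$, and precede both by the same word of length $q$. The resulting cubes at level $t$ are neighbours. Shorter initial segments of $i$ and $j$ are also linked, so by minimality of $l$ the ratio of the masses is $\asymp(p(i)/p(j))^{k_l-q}$. Since $k_l-q\to\infty$ as $t\to\infty$, (iii) fails. \qed

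\subsection{Proof of Proposition \ref{LG}: carpets without a grid}

The POSC holds with $U=(0,1)^2$, and the horizontal projection of $\mu=\mu_\beta$ is Lebesgue measure. The attractor meets the left side of the unit square in $\{0\}\times K$ and the right side in the single point $(1,1/2)$. Hence the only possible contact between the sets $S_i(F)$ is at $S_1(1,1/2)=S_3(0,\beta)$. It occurs exactly when $\beta\in K$.

Suppose $\beta\notin K$. For a fixed small $\delta$, the ball $B(\pi\omega,\delta4^{-k})$ meets $F$ only in $S_{\omega_1\cdots\omega_k}(F)$. Its preimage under this map lies in a vertical strip of width $2\delta(3/4)^k$. So its mass is
\[
\lesssim p_{\omega_1\cdots\omega_k}(3/4)^k\asymp\PP(Q(\omega,k\log4)).
\]
By \eqref{ballcube} and ($*$), $\mu$ is doubling. Theorem \ref{main} gives $\ureg\mu=1+\log2/\log4=3/2$.

Suppose $\beta\in K$, and let $\tau\in\{1,2\}^{\mathbb N}$ code $(0,\beta)$. Put $x_k=\pi(3\tau_1\cdots\tau_{k-1}333\cdots)$. The ball $B(x_k,3^{-k}/2)$ lies over the open interval $(1/3,1/3+3^{-k})$. It therefore meets only those cylinders of length $k$ given by a $3$ followed by letters from $\{1,2\}$. These cylinders have equal masses, with total $3^{-k}$. Meeting the ball determines the first $\lfloor k\log3/\log4\rfloor$ letters up to boundedly many choices, so
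\[
\mu(B(x_k,3^{-k}/2))\lesssim3^{-k}\,2^{-k\log3/\log4}=3^{-3k/2}.
\]
On the other hand, a concentric ball of radius $O(3^{-k})$ contains $S_1S_4^{k-1}(F)$, which has mass at least $3^{-k}/2$. Hence $\mu$ is not doubling. \qed

\end{document}
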